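\documentclass[12pt]{article}
\title{A short proof of Johnson's theorem on dp-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\res}{\operatorname{res}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Johnson's structure theorem for dp-minimal
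  fields.  The required valuation ring is written down at the start: it
  is the ring of scalars that preserve every connected type-definable
  additive subgroup.  The proof uses neither the canonical topology nor
  the Jahnke--Koenigsmann definability theorem.
\end{abstract}

\section{Introduction}

A theory is \emph{dp-minimal} if, whenever two sequences are mutually
indiscernible over a set $A$ and $x$ is a single element, one of the two
sequences is indiscernible over $Ax$.  This is equivalent to the
definition by patterns of formulas \cite[Chapter~4]{guide}.  Our fields
may carry extra structure.

We prove the following result, the main theorem of \cite{J15}
(Theorem~1.2 there).

\begin{theorem}[Johnson]\label{main}
  Every infinite, sufficiently saturated dp-minimal field $K$ has a
  henselian defectless valuation $v$, possibly trivial, whose residue
  field $k$ and value group $\Gamma$ satisfy the following conditions.
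  \begin{enumerate}
  \item $k$ is algebraically closed or a local field of characteristic $0$.
  \item $\Gamma/n\Gamma$ is finite for all $n \ge 1$.
  \item If $k$ has characteristic $p>0$, then every $\gamma \in \Gamma$
    with $|\gamma| \le v(p)$ lies in $p\Gamma$.  (When $K$ has
    characteristic $p$, we have $v(p)=\infty$.)
  \end{enumerate}
\end{theorem}

One valuation works in all cases.  Its valuation ring is
\begin{equation}\label{ring}
  \Oo = \{a \in K : aJ \subseteq J \text{ for every type-definable }
  J \le (K,+) \text{ with } J = J^{00}\}.
\end{equation}
The converse statement, that such valued fields are dp-minimal
\cite[Theorem~1.1]{J15}, is a separate result proved by quantifier
elimination.  We neither use it nor reprove it.

\subsection{Previous work on dp-minimal fields}

Johnson's work was published in \cite{J18,J23} and later extended, at
much greater length, to finite dp-rank \cite{JI,JVI}.  The proof in
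\cite{J15} has four stages.  It constructs a group of infinitesimals by
means of honest definitions and heirs.  It bounds the number of germs of
definable sets, and deduces that the infinitesimals define a V-topology.
It proves henselianity by studying open sets in $K^n$ and valuations on
finite extensions.  Finally, it reaches the right residue field through
the theorem of Jahnke and Koenigsmann \cite{JK} on the definability of
canonical $p$-henselian valuations.

The main new step here is a pigeonhole argument,
Proposition~\ref{dichotomy}, which produces a type-definable subgroup from
two mutually indiscernible sequences.  It implies that the residue field
of (\ref{ring}) is algebraically closed or small, and an infinite small
residue field is locally compact by saturation.  This replaces the first,
second and fourth stages.  Strongly minimal, real closed and $p$-adic
fields need no separate treatment, and Macintyre's theorem is not used.
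For the third stage we give a one-paragraph proof that definable subsets
of a dp-minimal valued field have finite boundary, without counting germs.
The model-theoretic theorems we quote are collected in
\S\ref{sec:background}, and all of them are also inputs to \cite{J15}.

Several ingredients come from earlier work, although we prove them here.
The comparability of connected subgroups, and the use of one such group to
get a valuation ring, are in \cite[\S4.1]{J15} and \cite[\S1.2]{JI}; see
also \cite{CKS}.  Henselianity of dp-minimal valued fields is due
independently to Johnson and to Jahnke, Simon and Walsberg \cite{JSW}.  Our
passage from finite boundaries to henselianity is a shortened form of the
argument in \cite{MMS,Guingona,JSW}, whose use of minimal polynomials goes
back to \cite{MMD}.  The definable set in Lemma~\ref{sandwich} is a
variant of those in \cite{AK,Fehm}, and the topology on the residue field
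is the logic topology of \cite[\S7]{HPP}.  Observation~\ref{quotients}
and the treatment of the defect follow \cite[\S2.1, \S6.3]{J15}.  The
closing computation with principal units is of a familiar kind; compare
\cite[\S6.3]{J15} and \cite{GKS}.

\subsection{Outline}

In \S\ref{sec:connected} we show that (\ref{ring}) is a valuation ring.
The pigeonhole argument is in \S\ref{sec:stabilizers}, and henselianity is
proved in \S\ref{sec:hensel}.  In \S\ref{sec:proof} we identify the
residue field and check the remaining conditions.

\tableofcontents

\section{Background material}\label{sec:background}

Throughout, $K$ is an infinite dp-minimal field with complete theory $T$.
It is $\kappa$-saturated, where $\kappa>|T|$ is a strong limit cardinal of
uncountable cofinality.  \emph{Small} means of size less than $\kappa$.
Definable sets may use parameters, and type-definable sets use a small set
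of them.  The letter $M$ denotes a small elementary substructure of $K$.

\subsection{Dp-rank and NIP}

\begin{fact}[\cite{KOU}, {\cite[Chapter~4]{guide}}]\label{rank}
  In a dp-minimal structure, a product of $n$ infinite definable subsets
  of the home sort has dp-rank $n$.  The dp-rank of a finite union is the
  maximum of the ranks.  A definable surjection cannot raise dp-rank, and
  it preserves dp-rank if its fibers have bounded finite size.
\end{fact}

In particular, the residue field of a definable valuation on a dp-minimal
field is dp-minimal in its induced structure.  Dp-minimal theories are
NIP, and we need the following consequences.

\begin{fact}\label{nip}~
  \begin{enumerate}
  \item For each formula $\phi(x;y)$ there is $N$ such that, for any
    indiscernible sequence $(a_i)$ and any $b$, the set
    $\{i : \phi(a_i;b)\}$ is a union of at most $N$ convex sets
    \cite[Chapter~2]{guide}.
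  \item A group $G$ type-definable over $A$ has a least type-definable
    subgroup $G^{00}$ of small index, and $G^{00}$ is type-definable over
    $A$ (Shelah; see \cite[Proposition~6.1]{HPP}).
  \item The expansion $K^{sh}$ of $K$ by all externally definable sets is
    dp-minimal (by Shelah's quantifier elimination theorem; see
    \cite{OU} and \cite[Chapter~3]{guide}).
  \item An infinite NIP field of characteristic $p>0$ has no finite
    separable extension of degree divisible by $p$ \cite[\S4]{KSW}.
  \end{enumerate}
\end{fact}

We call $G$ \emph{connected} if $G=G^{00}$.  This property depends only on
the type of the parameters defining $G$.  We recognize externally
definable sets by the following test, which is immediate from compactness:
\begin{itemize}
\item[($*$)] $S$ is externally definable if there is a definable family
  such that each finite subset of $S$ lies in a member of the family that
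  is contained in $S$.
\end{itemize}

By Ramsey's theorem and compactness, any two $M$-indiscernible sequences
have copies, indexed by $\Qq$, that are mutually indiscernible over $M$.
Here a \emph{copy} is a sequence whose increasing tuples have the same
types over $M$ as those of the original.

\begin{observation}\label{sequence}
  Let $H \le (K,+)$ be a subgroup such that membership in $H$ depends only
  on the type over $M$.  If $S \subseteq K$ meets more than $2^{|M|+|T|}$
  cosets of $H$, then there is an $M$-indiscernible sequence $(a_i)$ with
  $a_0 \in S$ and $a_1-a_0 \notin H$.
\end{observation}
\begin{proof}
  Some $a,a' \in S$ in different cosets have the same type over $M$.  Let
  $a_1,a_2,\ldots$ be a Morley sequence over $Maa'$ of a coheir of this
  type.  It remains $M$-indiscernible with either $a$ or $a'$ placed in
  front, and one of $a_1-a$ and $a_1-a'$ is outside $H$.
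\end{proof}

Say that sets $W_1,\ldots,W_n$ and $Z_1,\ldots,Z_n$ form an
\emph{$n$-grid} if
\[
  (W_i \sd W_h) \cap (Z_j \sd Z_l) \ne \emptyset
  \qquad\text{for all } i<h \text{ and } j<l.
\]

\begin{observation}\label{grid}
  Given two definable families of subsets of a dp-minimal structure, there
  is a bound on the $n$ for which they contain an $n$-grid, with the $W_i$
  from the first family and the $Z_j$ from the second.
\end{observation}
\begin{proof}
  Otherwise Ramsey's theorem and compactness give an infinite grid, in an
  elementary extension, whose two parameter sequences are mutually
  indiscernible.  Neither is indiscernible over a point of
  $(W_1 \sd W_2) \cap (Z_1 \sd Z_2)$.
\end{proof}

\subsection{Two rank computations}

In this subsection $F$ is any infinite dp-minimal field, not necessarily
saturated.

\begin{observation}\label{quotients}
  Every infinite definable $Y \subseteq F$ has cardinality $|F|$.  In a
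  definable family of subsets of $F$, the finite members have bounded
  size.  The field $F$ is perfect.
\end{observation}
\begin{proof}
  For $a \in F$, the map $(y,y') \mapsto y+ay'$ cannot be injective on
  $Y^2$, by Fact~\ref{rank}.  So every $a\in F$ has the form
  $(y_1-y_2)/(y_3-y_4)$ with $y_i \in Y$, and $|Y|=|F|$.  This first-order
  condition on $Y$ characterizes the infinite definable sets in every
  elementary extension, so compactness gives the second assertion.  In
  characteristic $p$, taking $Y$ to be the subfield of $p$th powers gives
  the third.
\end{proof}

\begin{lemma}\label{polynomial}
  Let $L/F$ be a field extension of finite degree $n>1$.  There is a monic
  $g \in F[x]$ of degree $n$ such that infinitely many elements of $F$ lie
  in $g(L) \setminus g(F)$.
\end{lemma}
\begin{proof}
  Identify $L$ with $F^n$.  As $F$ is perfect, the elements that fail to
  generate $L$ over $F$ form a finite union of proper subspaces, so the
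  generators form a definable set of dp-rank $n$.  At most $n$ generators
  share a minimal polynomial.  Hence their minimal polynomials, viewed as
  tuples of coefficients, form a definable set $P \subseteq F^n$ of
  dp-rank $n$.  By Fact~\ref{rank} and Observation~\ref{quotients}, the
  map $P \to F^{n-1}$ that forgets the constant term has an infinite
  fiber.  Take $g$ in this fiber.  For infinitely many $c\in F$, the
  polynomial $g-c$ is irreducible over $F$ and has a root in $L$.
\end{proof}

\subsection{Valuations}\label{sec:valuations}

For a valuation $w$, call $f \in \Oo_w[x]$ a \emph{Hensel polynomial} if
$f(0) \in \mm_w$ and $f'(0)$ is a unit.  Then $w$ is henselian if and only
if every Hensel polynomial has a root in $\mm_w$.  For such $f$ and
$a,b \in \mm_w$, the Newton iterate $a^+ = a-f(a)/f'(a)$ lies in $\mm_w$,
and Taylor expansion gives
\begin{equation}\label{newton}
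  w(f(a^+)) \ge 2w(f(a)), \qquad w(f(a)-f(b)) = w(a-b).
\end{equation}

We also use these classical facts (see \cite{EP,Warner}).  Henselianity
passes to coarsenings and to the valuations induced on their residue
fields.  The defect of a finite extension of a henselian field divides its
degree; it is $1$ in residue characteristic $0$ and a power of $p$ in
residue characteristic $p$.  Spherically complete fields are defectless.
A composition of henselian defectless places is defectless.

\section{Connected subgroups}\label{sec:connected}

Let $\Jj$ be the collection of connected type-definable subgroups of
$(K,+)$.  It contains $\{0\}$ and is closed under scaling by $K^\times$.

\begin{lemma}\label{chain}
  $\Jj$ is linearly ordered by inclusion.
\end{lemma}
\begin{proof}
  Suppose $J,J' \in \Jj$ are incomparable and type-definable over $M$.  By
  connectedness, $J \cap J'$ has small index in neither.
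  Observation~\ref{sequence} gives $M$-indiscernible sequences $(a_i)$ in
  $J$ and $(b_j)$ in $J'$, with $a_1-a_0 \notin J'$ and
  $b_1-b_0 \notin J$.  Pass to mutually indiscernible copies and put
  $x=a_0+b_0$.  Then $x-a_0 \in J'$ and $x-a_1 \notin J'$, so $(a_i)$ is
  not indiscernible over $Mx$.  By symmetry neither is $(b_j)$, which
  contradicts dp-minimality.
\end{proof}

Let $\Oo = \{a \in K : aJ \subseteq J \text{ for all } J \in \Jj\}$, as in
(\ref{ring}).  This is a ring, and each $J \in \Jj$ is an $\Oo$-module.
If $x \in J$ and $ax \notin J$, then $x^{-1}J$ contains $1$ and omits $a$.
Therefore
\begin{equation}\label{outside}
  a \notin \Oo \iff \text{some } J \in \Jj \text{ contains $1$ and omits $a$}.
\end{equation}
By saturation, this condition depends only on the type of $a$ over
$\emptyset$.

\begin{proposition}\label{valuation}
  $\Oo$ is a valuation ring of $K$.  Its valuation $v$ satisfies
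  $v(x)>v(y)$ if and only if some $J \in \Jj$ contains $x$ and omits $y$.
\end{proposition}
\begin{proof}
  Suppose neither $a$ nor $a^{-1}$ is in $\Oo$.  By (\ref{outside}) and
  scaling, one member of $\Jj$ contains $1$ and omits $a$, while another
  contains $a$ and omits $1$.  This contradicts Lemma~\ref{chain}.  The
  second assertion is clear for $x=0$.  For $x \ne 0$, apply
  (\ref{outside}) to $y/x$ and scale by $x$.
\end{proof}

From now on, $\mm$, $k$, $\Gamma$ and $\res$ denote the maximal ideal,
residue field, value group and residue map of $v$.  A \emph{ball} is a set
$a+t\Oo$ with $t \ne 0$.  The ring $\Oo$ need not be definable, and the
next lemma serves as a substitute for definability.

\begin{lemma}\label{basic}~
  \begin{enumerate}
  \item For each non-zero $t \in \mm$, there are $J \in \Jj$ and a
    definable set $D$ with $t\Oo \subseteq J \subseteq \mm$ and
    $t\Oo \subseteq D \subseteq t^{-1}\Oo$.
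  \item Every descending sequence of balls has non-empty intersection.
  \item Every ring $\Oo'$ with $\Oo \subsetneq \Oo' \subseteq K$ is
    externally definable.
  \end{enumerate}
\end{lemma}
\begin{proof}~
  \begin{enumerate}
  \item Take $J \in \Jj$ containing $t$ and omitting $1$.  As $J$ is an
    $\Oo$-module, $t\Oo \subseteq J \subseteq \mm$.  The type-definable
    sets $J$ and $\{1/y : 0 \ne y \in J\}$ are disjoint, so some definable
    $D$ contains the first and misses the second.  The second contains
    $K \setminus t^{-1}\Oo$.
  \item We may assume that the balls $a_n+t_n\Oo$ strictly decrease, so
    that $v(t_{n+1})>v(t_n)$.  Take $J_n \in \Jj$ containing $t_{n+1}$ and
    omitting $t_n$.  The type-definable set $a_{n+1}+J_n$ lies between the
    $n$th ball and the next one.  Now apply saturation.
  \item Choose $t \in \mm$ with $t^{-1} \in \Oo'$, and take $D$ as in (1).
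    Any finite subset of $\Oo'$ lies in $a\Oo$ for some $a \in \Oo'$, and
    $a\Oo \subseteq at^{-1}D \subseteq \Oo'$.  So ($*$) applies. \qedhere
  \end{enumerate}
\end{proof}

\section{Stabilizers}\label{sec:stabilizers}

We now need a supply of groups in $\Jj$.  Fix an $M$-definable set
$X \subseteq K$.

\begin{definition}
  Let $\vec a=(a_i)_{i \in \Qq}$ be an indiscernible sequence in $K$.  For
  $d,e \in K$, put
  \[
    E(d,e) = \{i \in \Qq : X \text{ contains exactly one of }
    a_i+d \text{ and } a_i+d+e\}.
  \]
  The \emph{stabilizer} of $\vec a$ is
  $G(\vec a) = \{e \in K : E(d,e) \text{ is finite for all } d \in K\}$.
\end{definition}

\begin{lemma}\label{stabilizer}
  $G(\vec a)$ is a subgroup of $(K,+)$, type-definable over $M\vec a$.
\end{lemma}
\begin{proof}
  It is a group because $E(d,0)=\emptyset$, $E(d,-e)=E(d-e,e)$, and
  $E(d,e+e') \subseteq E(d,e) \cup E(d+e,e')$.  By Fact~\ref{nip}(1) there
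  is $N$ such that every $E(d,e)$ is a union of at most $N$ convex subsets
  of $\Qq$.  Such a set is finite exactly when it has at most $N$
  elements.  So $e \in G(\vec a)$ if and only if, for all
  $i_0<\cdots<i_N$, there is no $d$ with $i_0,\ldots,i_N \in E(d,e)$.  For
  each choice of indices, this is a first-order condition on $e$ over
  $M\vec a$.
\end{proof}

\begin{proposition}\label{dichotomy}
  If $\vec a$ and $\vec b$ are mutually indiscernible over $M$, then
  $b_1-b_0 \in G(\vec a)$ or $a_1-a_0 \in G(\vec b)$.
\end{proposition}
\begin{proof}
  Arrange the sums $a_i+b_j$ in an array with rows $i$ and columns $j$.
  \begin{claim}
    If $b_1-b_0 \notin G(\vec a)$, then for every $n$ there are translates
    $Z_1,\ldots,Z_n$ of $X$ such that $a_i+b_j \in Z_j \sd Z_l$ for all
    integers $1 \le i \le n$ and $1 \le j<l \le n$.
  \end{claim}
  \begin{proof}
    Each translate of $X$ colors the entries of the array with two colors,
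    ``in'' and ``out.''  Choose $d$ with $E(d,b_1-b_0)$ infinite, and use
    the translate $X-d+b_0$.  In infinitely many rows, columns $0$ and $1$
    have different colors.  Choose $n$ of these rows that agree on the
    integer columns $-2n,\ldots,0,1$.  Within the chosen rows, each of
    these columns has a single color.  At least $n$ of the negative
    columns have the same color $\alpha$, and one of the columns $0,1$ has
    the opposite color.

    Thus, for $1 \le l \le n$, there is a subarray with $n$ rows and $l$
    columns in which the first $l-1$ columns have color $\alpha$ and the
    last has the opposite color.  The existence of a translate of $X$
    that colors a given subarray in this way is a first-order condition
    over $M$.  By mutual indiscernibility, some translate $Z_l$ does so on
    rows $1,\ldots,n$ and columns $1,\ldots,l$.  For $j<l$, the entry
    $a_i+b_j$ receives color $\alpha$ from $Z_l$ and the opposite color
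    from $Z_j$.
  \end{proof}
  Suppose both alternatives fail.  Take the $Z_j$ from the claim.
  Exchanging $\vec a$ and $\vec b$, we also get translates $W_1,\ldots,W_n$
  of $X$ with $a_i+b_j \in W_i \sd W_h$ for $1 \le i<h \le n$ and
  $1 \le j \le n$.  So the translates of $X$ contain an $n$-grid for every
  $n$, contrary to Observation~\ref{grid}.
\end{proof}

\begin{corollary}\label{few-cosets}
  If $X \subseteq K$ is definable and $c \in \Oo$, then
  $S = \{x \in X : x+c \notin X\}$ meets at most $2^{|T|}$ cosets of $\mm$.
\end{corollary}
\begin{proof}
  Suppose not.  Take $M$ of size at most $|T|$ containing $c$ and the
  parameters of $X$.  Observation~\ref{sequence} gives an
  $M$-indiscernible sequence in $S$ whose terms are distinct modulo $\mm$.
  Let $\vec a$ and $\vec b$ be mutually indiscernible copies of it.  By
  Proposition~\ref{dichotomy} and symmetry, we may assume
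  $b_1-b_0 \in G(\vec a)$.  On the other hand $c \notin G(\vec a)$, since
  $E(0,c)=\Qq$.

  Both $G(\vec a)$ and $J=G(\vec a)^{00} \in \Jj$ are type-definable over
  $M\vec a$, and $\vec b$ is indiscernible over $M\vec a$.  Hence
  $b_1-b_0 \in J$; otherwise, extending $\vec b$ would give $\kappa$
  distinct cosets of $J$ in $G(\vec a)$.  As $J$ omits $c$,
  Proposition~\ref{valuation} gives $v(b_1-b_0)>v(c) \ge 0$.  But $b_0$
  and $b_1$ are distinct modulo $\mm$.
\end{proof}

\section{Henselianity}\label{sec:hensel}

We first treat definable valuations, and then pass to $v$.

\begin{lemma}\label{boundary}
  Let $w$ be a non-trivial definable valuation on a dp-minimal field $F$.
  Then every definable $Y \subseteq F$ has finite boundary.
\end{lemma}
\begin{proof}
  The boundary is definable, so we may assume $F$ is as saturated as $K$.
  Let $y_1,\ldots,y_n$ be distinct boundary points.  Choose $U=t\Oo_w$,
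  with $t \ne 0$, such that the sets $W_i=y_i+U$ are disjoint.  Consider
  the definable groups
  \[
    H_i = \{e \in U : (Y \cap W_i)+e = Y \cap W_i\}.
  \]
  Membership in $Y$ is constant on $y_i+H_i$, so $H_i$ is not a
  neighborhood of $0$.  The group $U^{00}$ is non-zero and is preserved by
  the units of $\Oo_w$, which generate $\Oo_w$ additively.  So $U^{00}$ is
  a non-zero $\Oo_w$-module, hence a neighborhood of $0$.  It follows that
  $U^{00} \not\subseteq H_i$, so $H_i$ has infinite index in $U$.  By
  Neumann's lemma \cite{Neumann}, a group is not covered by finitely many
  cosets of subgroups of infinite index.  We can therefore choose
  $e_1,\ldots,e_n \in U$, one at a time, that are pairwise distinct modulo
  every $H_i$.  The sets $Z_j=Y+e_j$ have pairwise distinct intersections
  with each $W_i$.  So the $W_i$ and $Z_j$ form an $n$-grid, and
  Observation~\ref{grid} bounds $n$.
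\end{proof}

\begin{proposition}\label{definable-hensel}
  Every definable valuation $w$ on a dp-minimal field $F$ is henselian.
\end{proposition}
\begin{proof}
  We first note that a dp-minimal field $F'$ with a non-trivial definable
  valuation is relatively algebraically closed in its completion.  If not,
  apply Lemma~\ref{polynomial} to a proper finite extension $L$ of $F'$
  inside the completion.  As $F'$ is dense in $L$, every element of $F'$ in
  $g(L) \setminus g(F')$ is a boundary point of $g(F')$.  This contradicts
  Lemma~\ref{boundary}.

  Now suppose that a Hensel polynomial $f \in \Oo_w[x]$ has no root in
  $\mm_w$.  By (\ref{newton}),
  \[
    \Delta = \{\gamma : |\gamma| \le w(f(a)) \text{ for some } a \in \mm_w\}
  \]
  is a non-zero definable convex subgroup of the value group.  Let $F'$ be
  the residue field of the coarsening of $w$ by $\Delta$.  It is
  dp-minimal, and $w$ induces a definable valuation on it with value group
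  $\Delta$.  For each positive $\gamma \in \Delta$, choose
  $a_\gamma \in \mm_w$ with $w(f(a_\gamma)) \ge \gamma$.  By
  (\ref{newton}), the images of the $a_\gamma$ in $F'$ form a Cauchy net.
  Its limit has positive valuation and is a root of the image of $f$ in
  $F'[x]$, which is a non-zero polynomial.  By the first paragraph, the
  limit lies in $F'$.  Any lift $a$ of it satisfies $a \in \mm_w$ and
  $w(f(a))>\Delta$, contradicting the definition of $\Delta$.
\end{proof}

\begin{theorem}\label{hensel}
  The valuation $v$ is henselian.
\end{theorem}
\begin{proof}
  Let $f \in \Oo[x]$ be a Hensel polynomial, and assume $t=f(0) \ne 0$.
  Put $a_0=0$ and $a_{n+1}=a_n^+$.  By (\ref{newton}), both $f(a_n)$ and
  $a_{n+1}-a_n$ lie in $t^{2^n}\Oo$.  Lemma~\ref{basic}(2) gives a point
  $a$ common to the balls $a_n+t^{2^n}\Oo$.  Then $a \in \mm$, the element
  $f'(a)$ is a unit, and $f(a)$ lies in $\mathfrak p=\bigcap_n t^n\Oo$,
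  the maximal ideal of $\Oo[1/t]$.  The ring $\Oo[1/t]$ is definable in
  $K^{sh}$ by Lemma~\ref{basic}(3), so it is henselian by
  Fact~\ref{nip}(3) and Proposition~\ref{definable-hensel}.  Hence $f$ has
  a root in $a+\mathfrak p \subseteq \mm$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{The residue field}

\begin{lemma}\label{sandwich}
  Suppose $k$ is not algebraically closed.
  \begin{enumerate}
  \item There is a definable set $B$ with $\mm \subseteq B \subseteq \Oo$,
    such that $\res(B)$ is infinite if $k$ is.
  \item The field $k$ is dp-minimal.
  \end{enumerate}
\end{lemma}
\begin{proof}~
  \begin{enumerate}
  \item Take a monic $f \in \Oo[x]$ of degree at least $2$ whose reduction
    $\bar f$ has no root in $k$.  Then $v(f(x))=0$ for $x \in \Oo$, and
    $v(f(x))=(\deg f)v(x)$ for $x \notin \Oo$.  So
    $B=\{x/f(x) : x \in K\}$ is contained in $\Oo$.  For $y \in \mm$, the
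    Hensel polynomial $x-yf(x)$ has a root by Theorem~\ref{hensel}, so
    $y \in B$.  Finally, $\res(B)$ contains the image of $k$ under the
    finite-to-one map $x \mapsto x/\bar f(x)$.
  \item It suffices to define $\Oo$ in $K^{sh}$.  This is trivial if
    $\mm=0$.  If $\mm=t\Oo \ne 0$, then $\mm$ is type-definable by
    Lemma~\ref{basic}(1).  So are $\Oo=t^{-1}\mm$ and its complement
    $\{1/y : 0 \ne y \in \mm\}$, and hence $\Oo$ is definable.  If $\mm$
    is not principal, each finite subset of $\mm$ lies in $s\mm$ for some
    $s \in \mm$, and $s\mm \subseteq sB \subseteq \mm$.  By ($*$), the
    ideal $\mm$ is definable in $K^{sh}$, and so is $\Oo$. \qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}\label{residue}
  The field $k$ is algebraically closed, finite, or a local field of
  characteristic $0$.
\end{theorem}
\begin{proof}
  Assume $k$ is infinite and not algebraically closed, so that
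  Lemma~\ref{sandwich} applies.

  We first show that $k$ is small.  By Lemma~\ref{polynomial} there is a
  monic $g \in \Oo[x]$ such that $Y=\bar g(k)$ and $k \setminus Y$ are
  both infinite.  By Fact~\ref{rank} and Observation~\ref{quotients}, the
  map $Y \times (k \setminus Y) \to k$ sending $(y,z)$ to $z-y$ has an
  infinite fiber.  So for some $c \in \Oo$, the set
  \[
    Y_0 = \{y \in Y : y+\res(c) \notin Y\}
  \]
  is infinite, and $|Y_0|=|k|$ by Observation~\ref{quotients}.  Each
  element of $Y_0$ is the residue of some $a \in g(\Oo)$.  For such an $a$
  we have $a+c \notin g(K)$, because a root in $K$ of the monic polynomial
  $g-(a+c)$ would lie in $\Oo$ and reduce to a root in $k$.
  Corollary~\ref{few-cosets}, with $X=g(K)$, now gives $|k| \le 2^{|T|}$.

  Let $R \subseteq \Oo$ be a set of representatives for $k$.  Then
  $\Oo=\bigcup_{r \in R}(r+B)$ is a small union of definable sets.  So
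  $K \setminus \Oo$ is type-definable, and so is
  $\mm = \{0\} \cup \{1/x : x \notin \Oo\}$.  Thus $\mm$ is the
  intersection of a small subfamily of the filtered family
  \[
    \Dd = \{D : D \text{ is definable and } \mm \subseteq D \subseteq B\}.
  \]
  Given $D \in \Dd$ and $a \in \Oo$, compactness yields $D' \in \Dd$ with
  $-1 \notin D'$ and
  \[
    D'-D' \subseteq D, \qquad D' \cdot D' \subseteq D, \qquad
    aD' \subseteq D, \qquad (1+D')^{-1} \subseteq 1+D,
  \]
  since all of this holds with $\mm$ in place of $D'$.  Likewise, if
  $a \notin \mm$, then some member of $\Dd$ misses $a+\mm$.  Therefore the
  sets $\res(D)$, for $D \in \Dd$, form a neighborhood basis of $0$ for a
  Hausdorff field topology on $k$.

  The neighborhood $\res(B)$ is compact.  Indeed, take an open cover of
  it.  For each $r \in R$ with $\res(r) \in \res(B)$, choose $D_r \in \Dd$
  such that $\res(r+D_r)$ lies in one member of the cover.  The sets
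  $r+D_r$ cover $B$, and by saturation finitely many of them do.  As
  $\res(B)$ is also infinite, the topology is not discrete.

  A non-discrete locally compact field is a local field: it is
  $\mathbb R$, $\mathbb C$, a finite extension of some $\Qq_p$, or some
  $\mathbb F_q((t))$ \cite[Chapter~I]{Weil}.  The last case cannot occur,
  because $k$ is perfect by Observation~\ref{quotients}.
\end{proof}

\subsection{The value group and the defect}

\begin{lemma}\label{powers}
  If $v$ is non-trivial, then $K^\times/(K^\times)^r$ is finite for all
  $r \ge 1$.
\end{lemma}
\begin{proof}
  Let $W_1,\ldots,W_n$ be distinct cosets of $(K^\times)^r$.  Each has
  elements of arbitrarily large valuation.  Fix a definable set $D$ with
  $t\Oo \subseteq D \subseteq t^{-1}\Oo$, as in Lemma~\ref{basic}(1).  For
  $j=1,\ldots,n$ in turn, choose $s_j \in K^\times$ such that $Z_j=s_jD$
  contains none of the points $x_{ij'}$ with $j'<j$, and then choose
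  points $x_{ij} \in W_i \cap Z_j$ for $1 \le i \le n$.  These points
  witness an $n$-grid, so Observation~\ref{grid} bounds $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  The valuation $v$ is henselian by Theorem~\ref{hensel}, and
  Lemma~\ref{powers} gives condition (2).  If $k$ has characteristic $0$,
  then $v$ is defectless and Theorem~\ref{residue} finishes the proof.

  So let $k$ have characteristic $p>0$.  Put
  \[
    \Delta_0=\{\gamma \in \Gamma : n|\gamma|<v(p) \text{ for all } n \ge 1\}.
  \]
  Let $\Oo_2$, $\mm_2$ and $K_2$ be the valuation ring, maximal ideal and
  residue field of the coarsening of $v$ by $\Delta_0$.  Then $K_2$ has
  characteristic $p$, and $v$ induces a henselian place $K_2 \to k$ with
  value group $\Delta_0$.

  \begin{claim}\label{lower}
    The place $K_2 \to k$ is defectless.  If $\Delta_0 \ne 0$, then $k$ is
    infinite.
  \end{claim}
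  \begin{proof}
    We may assume $\Delta_0 \ne 0$.  Then $K_2$ is infinite.  By
    Lemma~\ref{basic}(3) and Fact~\ref{nip}(3) it is dp-minimal, and hence
    perfect.  By Fact~\ref{nip}(4), all its finite extensions have degree
    prime to $p$, so none has defect.  Moreover every polynomial $x^p-x-a$
    over $K_2$ has a root in $K_2$.  This property passes to the residue
    field $k$, and it fails in finite fields.
  \end{proof}

  \emph{The residue field is algebraically closed.}  By
  Theorem~\ref{residue}, we need only rule out that $k$ is finite.  In
  that case $v$ is non-trivial, and $\Oo$ is definable, being a finite
  union of translates of the set $B$ from Lemma~\ref{sandwich}.  If
  $\mm=t\Oo$, then $\mm \in \Jj$ by Lemma~\ref{basic}(1), so
  $\Oo=t^{-1}\mm$ is connected.  This is impossible, as $\mm$ is a proper
  definable subgroup of finite index.  So $\Gamma$ has no least positive
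  element, and for each $n$ there is $\gamma$ with $0<n\gamma<v(p)$.
  Since $\Oo$ is definable, saturation gives $\Delta_0 \ne 0$,
  contradicting Claim~\ref{lower}.  This proves (1).

  \emph{The valuation is defectless.}  If $K$ has characteristic $p$, then
  $K_2=K$ and Claim~\ref{lower} applies.  Otherwise, let $K_1$ be the
  residue field of $\Oo[1/p]$, and factor the place of $v$ as
  \[
    K \to K_1 \to K_2 \to k.
  \]
  The first place has residue characteristic $0$, and the last is
  defectless by Claim~\ref{lower}.  It remains to show that $K_1 \to K_2$
  is spherically complete.  Its value group is archimedean, so it is
  enough to consider a strictly decreasing sequence of closed balls of
  $K_1$.  Their preimages in $\Oo[1/p]$ have the form $a_n+t_n\Oo_2$, with
  $t_{n+1}/t_n \in \mm_2$.  Since $\mm_2 \subseteq \Oo \subseteq \Oo_2$,
  \[
    a_{n+1}+t_{n+1}\Oo_2 \subseteq a_{n+1}+t_n\Oo \subseteq a_n+t_n\Oo_2.
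  \]
  The intersection is therefore non-empty by Lemma~\ref{basic}(2).

  \emph{Condition (3) holds.}  Suppose $0<v(t) \le v(p)$ with $t \ne 0$.
  As $k$ is infinite, Lemma~\ref{powers} gives $a,b \in \Oo$ with distinct
  residues such that $(1+ta)/(1+tb)$ is a $p$th power $z^p$.  Then
  $v(z^p-1)=v(t)$.  In particular $\res(z)^p=1$, so $z=1+y$ with
  $y \in \mm$.  By the binomial theorem, $z^p-1 \in y^p+py\Oo$.  Every
  element of $py\Oo$ has valuation greater than $v(t)$, and so
  $v(t)=pv(y) \in p\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S.~Anscombe and J.~Koenigsmann.  An existential
  $\emptyset$-definition of $\mathbb F_q[[t]]$ in $\mathbb F_q((t))$.
  \emph{J. Symb. Log.} 79 (2014).

\bibitem{CKS} A.~Chernikov, I.~Kaplan and P.~Simon.  Groups and fields
  with NTP$_2$.  \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{EP} A.~J. Engler and A.~Prestel.  \emph{Valued Fields}.
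  Springer, 2005.

\bibitem{Fehm} A.~Fehm.  Existential $\emptyset$-definability of henselian
  valuation rings.  \emph{J. Symb. Log.} 80 (2015).

\bibitem{GKS} L.~Gitin, J.~Koenigsmann and B.~Stock.  The Galois
  characterisation of $p$-adically closed fields -- a modern perspective.
  arXiv:2602.08095, 2026.

\bibitem{Guingona} V.~Guingona.  On VC-minimal fields and dp-smallness.
  \emph{Arch. Math. Logic} 53 (2014).

\bibitem{HPP} E.~Hrushovski, Y.~Peterzil and A.~Pillay.  Groups, measures,
  and the NIP.  \emph{J. Amer. Math. Soc.} 21 (2008).

\bibitem{JK} F.~Jahnke and J.~Koenigsmann.  Uniformly defining
  $p$-henselian valuations.  \emph{Ann. Pure Appl. Logic} 166 (2015).

\bibitem{JSW} F.~Jahnke, P.~Simon and E.~Walsberg.  Dp-minimal valued
  fields.  \emph{J. Symb. Log.} 82 (2017).

\bibitem{J15} W.~Johnson.  On dp-minimal fields.  arXiv:1507.02745, 2015.

\bibitem{J18} W.~Johnson.  The canonical topology on dp-minimal fields.
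  \emph{J. Math. Log.} 18 (2018).

\bibitem{JI} W.~Johnson.  Dp-finite fields I: infinitesimals and positive
  characteristic.  arXiv:1903.11322, 2019.

\bibitem{JVI} W.~Johnson.  Dp-finite fields VI: the dp-finite Shelah
  conjecture.  arXiv:2005.13989, 2020.

\bibitem{J23} W.~Johnson.  The classification of dp-minimal and dp-small
  fields.  \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{KOU} I.~Kaplan, A.~Onshuus and A.~Usvyatsov.  Additivity of the
  dp-rank.  \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{KSW} I.~Kaplan, T.~Scanlon and F.~O. Wagner.  Artin--Schreier
  extensions in NIP and simple fields.  \emph{Israel J. Math.} 185 (2011).

\bibitem{MMD} A.~Macintyre, K.~McKenna and L.~van den Dries.  Elimination
  of quantifiers in algebraic structures.  \emph{Adv. Math.} 47 (1983).

\bibitem{MMS} D.~Macpherson, D.~Marker and C.~Steinhorn.  Weakly o-minimal
  structures and real closed fields.  \emph{Trans. Amer. Math. Soc.} 352
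  (2000).

\bibitem{Neumann} B.~H. Neumann.  Groups covered by permutable subsets.
  \emph{J. London Math. Soc.} 29 (1954).

\bibitem{OU} A.~Onshuus and A.~Usvyatsov.  On dp-minimality, strong
  dependence and weight.  \emph{J. Symb. Log.} 76 (2011).

\bibitem{guide} P.~Simon.  \emph{A Guide to NIP Theories}.  Lecture Notes
  in Logic 44, Cambridge University Press, 2015.

\bibitem{Warner} S.~Warner.  \emph{Topological Fields}.  North-Holland,
  1989.

\bibitem{Weil} A.~Weil.  \emph{Basic Number Theory}.  Springer, 1967.

\end{thebibliography}

\end{document}
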